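\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\calclayout

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

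\title[Weak-$A_\infty$ and uniform rectifiability: a short proof]
{A short proof that weak-$A_\infty$ harmonic or $p$-harmonic measure forces
uniform rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{31B05, 35J92, 35R35, 28A75, 42B37}
\keywords{Harmonic measure, $p$-harmonic measure, weak-$A_\infty$, uniform
rectifiability.}

\begin{abstract}
Hofmann, Le, Martell and Nystr\"om proved that an Ahlfors-David regular boundary
in $\ree$ is uniformly rectifiable when harmonic measure, or $p$-harmonic
measure, has the weak-$A_\infty$ property. We give a short proof of their theorem
in full generality. One argument covers all $1<p<\infty$, and it needs no
sawtooth domains, Whitney decompositions or singular integrals.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}\label{s1}

This paper gives a short proof of a quantitative free boundary theorem due to
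Hofmann, Le, Martell and Nystr\"om \cite{HLMN}. Let $\Omega\subset\ree$,
$n\ge2$, be an open set, possibly disconnected or unbounded, whose boundary is
Ahlfors-David regular (ADR). The theorem says that scale invariant higher
integrability of the Poisson kernel makes $\partial\Omega$ uniformly rectifiable
(UR), and that the same is true for the $p$-Laplacian.

For harmonic measure in domains with Harnack chains, this was proved by Hofmann,
Martell and Uriarte-Tuero \cite{HMU}. Lewis and Vogel \cite{LV1,LV2} treated all
$p$ when the $p$-harmonic measure is itself Ahlfors-David regular. We know of two
proofs without such restrictions. The first, in \cite{HLMN} and its precursor
\cite{HM}, adapts the method of Lewis and Vogel to sawtooth regions. The second,
by Mourgoglou and Tolsa \cite{MT}, is confined to $p=2$ and rests on the Riesz
transform theorem of Nazarov, Tolsa and Volberg \cite{NTV}.

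We keep the guiding idea of \cite{LV2,HLMN}: a square function estimate makes the
gradient of the solution almost constant at most places and scales, and there the
boundary almost contains a disc. What changes is the execution, in which each of
the three long steps of \cite{HLMN} is replaced by an argument of less than a
page. No result of \cite{HLMN} is used. We quote only textbook facts on
$p$-harmonic functions, the dyadic grid, and the criterion of David and Semmes
with which \cite{HLMN} also concludes.

\subsection{Statement of the results}

Throughout, $n\ge2$ and $E\subset\ree$ is an $n$-dimensional ADR set. We write
$\sigma=H^n|_E$, $\delta(X)=\dist(X,E)$ and $\Delta(x,r)=E\cap B(x,r)$. We call
$\Delta(x,r)$ a \emph{surface ball} if $x\in E$ and $0<r<\diam E$. When
$E=\partial\Omega$, $\omega^X$ is harmonic measure for $\Omega$ with pole at $X$.
Other definitions are in Section \ref{s2}. The next three statements are
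Theorem 1.1, Corollary 1.5 and Theorem 1.12 of \cite{HLMN}, together with the
variants noted there. In each, the UR constants depend only on $n$, the ADR
constant and the parameters in the hypotheses.

\begin{theorem}\label{t1}
Let $\Omega$ be open, with ADR boundary $E$. Let $c_0,\eta,\beta\in(0,1)$,
$C_0>0$ and $q>1$. Then $E$ is UR under either of the following hypotheses.
\begin{itemize}
\item[$(\star)$] For each surface ball $\Delta=\Delta(x,r)$ there is
$X\in\Omega\cap B(x,r)$, with $\delta(X)\ge c_0r$, such that $\omega^X\ll\sigma$
on $2\Delta$ and
\[
\int_{2\Delta}\Big(\frac{d\omega^X}{d\sigma}\Big)^q\,d\sigma
\le C_0\,\sigma(\Delta)^{1-q}.
\]
\item[$(\star\star)$] For each surface ball $\Delta=\Delta(x,r)$ there is
$X\in\Omega\cap B(x,r/2)$, with $\delta(X)\ge c_0r/2$, such that $\mu=\omega^X$
satisfies, for all Borel sets $A\subset\Delta$,
\begin{equation}\label{nondeg}
\sigma(A)\ge(1-\eta)\,\sigma(\Delta)\quad\Longrightarrow\quad
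\mu(A)\ge\beta\,\mu(\Delta).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{c1}
Let $\Omega$ be open, with ADR boundary $E$, and satisfy the corkscrew condition.
Let $C_0>0$ and $q>1$. Assume that, for each surface ball $\Delta(x,r)$ and each
$Y\in\Omega\setminus B(x,2r)$, we have $\omega^Y\ll\sigma$ on $\Delta(x,r)$ and
\[
\bigg(\frac1{\sigma(\Delta')}\int_{\Delta'}
\Big(\frac{d\omega^Y}{d\sigma}\Big)^q\,d\sigma\bigg)^{1/q}
\le C_0\,\frac{\omega^Y(2\Delta')}{\sigma(2\Delta')}
\]
for all surface balls $\Delta'=\Delta(y,s)$ with $B(y,2s)\subset B(x,r)$. Then
$E$ is UR.
\end{corollary}

Now fix $1<p<\infty$. For a closed set $E$ and an open set $O$, let
$\cS(O)=\cS_E(O)$ be the class of continuous functions $u:O\to[0,\infty)$ that
vanish on $E\cap O$ and are $p$-harmonic in $O\setminus E$, that is, weak
solutions of $\dv(|\nabla u|^{p-2}\nabla u)=0$ there. Each $u\in\cS(O)$ has a
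\emph{Riesz measure}, or $p$-harmonic measure. This is the positive Radon measure
$\mu$ on $O$, carried by $E$, for which
\begin{equation}\label{riesz}
\int\varphi\,d\mu=-\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\,dX,
\qquad\varphi\in C_0^\infty(O).
\end{equation}
If $E=\partial\Omega$, a non-negative $p$-harmonic function in $\Omega\cap O$
that vanishes continuously on $E\cap O$ belongs to $\cS(O)$ once it is extended
by zero.

\begin{theorem}\label{t2}
Let $E$ be ADR, and let $1<p<\infty$, $C_0>0$, $C_1>1$ and $q>1$. Assume that for
each surface ball $\Delta=\Delta(x,r)$ there is a non-trivial
$u\in\cS(B(x,C_1r))$ whose Riesz measure satisfies $\mu\ll\sigma$ and
\begin{equation}\label{rhp}
\bigg(\frac1{\sigma(C_1\Delta)}\int_{C_1\Delta}
\Big(\frac{d\mu}{d\sigma}\Big)^q\,d\sigma\bigg)^{1/q}
\le C_0\,\frac{\mu(\Delta)}{\sigma(\Delta)}.
\end{equation}
Then $E$ is UR. This remains true if absolute continuity and \eqref{rhp} are
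replaced by \eqref{nondeg} and the bound $\mu(C_1\Delta)\le C_0\,\mu(\Delta)$.
\end{theorem}

All three results will be deduced from a single statement.

\begin{theorem}\label{t3}
Let $E$ be ADR, $1<p<\infty$ and $0<a<1$. Assume that for each surface ball
$\Delta=\Delta(x,r)$ there is $u\in\cS(O)$, where
$O=\{X:\dist(X,\Delta)<ar\}$, whose Riesz measure satisfies $\mu(O)\le r^n$ and
\begin{equation}\label{hyp}
\mu(A)\ge ar^n\quad\text{for all Borel sets $A\subset\Delta$ with }
\sigma(\Delta\setminus A)\le ar^n.
\end{equation}
Then $E$ is UR, with constants depending only on $n$, $p$, $a$ and the ADR
constant.
\end{theorem}

\subsection{Outline of the proof}

The covering lemma gives a big piece $F\subset\Delta$ at whose points $u$ grows
linearly (Lemma \ref{l:F}). Three steps follow.

The first is a square function estimate above $F$ (Lemma \ref{l:energy}). We test
the equation for $|\nabla u|^2$ against one function, whose cutoff is an explicit
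expression in $\dist(\cdot,E)$ and $\dist(\cdot,F)$. The error is controlled by
Fubini's theorem. In \cite{HLMN} this step uses Whitney regions, partitions of
unity, and the Ahlfors-David regularity of sawtooth boundaries from \cite{HMM},
and it is carried out separately for $p=2$ and for general $p$.

The second step shows that where the square function is small, $E$ almost
contains a disc (Lemma \ref{l:flat}). In a limit the square function vanishes.
Then $u$ is affine on a component of $\{u>0\}$, and that component must be cut
out by a hyperplane. This replaces the estimates along Harnack chains in
\cite{LV2,HLMN}. The price is that our constants, though uniform, are not
explicit.

The third step is geometric. The half-space approximation property of
\cite{HLMN}, and the study of the relative position of several half-spaces that
goes with it, turn out to be unnecessary. The discs alone suffice.

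\begin{proposition}\label{p:geom}
Let $E$ be ADR. Suppose that for every $\Lambda\ge1$ the family $\cB_\Lambda$ of
cubes that are not $\Lambda$-flat (Definition \ref{d:flat}) satisfies
\begin{equation}\label{pack}
\sum_{Q\in\cB_\Lambda\cap\dd_{Q_0}}\sigma(Q)\le C_\Lambda\,\sigma(Q_0),
\qquad Q_0\in\dd.
\end{equation}
Then $E$ is UR, with constants depending only on $n$, the ADR constant and the
$C_\Lambda$.
\end{proposition}

\subsection{Organization}

Sections \ref{s2} and \ref{s3} contain the geometric and PDE background. In
Section \ref{s4} we reduce Theorems \ref{t1} and \ref{t2} to Theorem \ref{t3} and
construct $F$. Theorem \ref{t3} and Corollary \ref{c1} are proved in Section
\ref{s5}, and Proposition \ref{p:geom} in Section \ref{s6}.

\subsection{Related work and sources of the ideas}

Integration by parts against the linearized $p$-Laplacian, with a truncation of
$|\nabla u|^2$, comes from \cite{LV1,LV2,HLMN}. The passage to a big piece where
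the density of $\mu$ is bounded above and below is from \cite{HM,HLMN}, and
condition $(\star\star)$ is from \cite{MT}. Cutoff functions have served in place
of sawtooth boundaries before, for instance in \cite{HMT}. Compactness arguments
for Green functions are used to prove uniform rectifiability in \cite{HMMTZ,DM},
in domains with Harnack chains. Lemma \ref{l:growth} is known \cite{EL,KZ}; we
include a proof by the usual device of a weighted maximum.

Proposition \ref{p:geom} is not new either. It is a dyadic form of the ``other
unilateral weak geometric lemma'' of \cite[Chapter II.3]{DS2}, and a condition of
this kind is used in \cite{NTV}. We derive it from the more familiar Theorem
\ref{t:DS}. Among later developments, we mention the geometric characterization
of the weak-$A_\infty$ property in \cite{AHMMT} and the parabolic counterpart of
\cite{HLMN} in \cite{BHMN}.

\section{Regular sets, dyadic cubes and flatness}\label{s2}

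Balls are open, and $\lambda\Delta(x,r)=\Delta(x,\lambda r)$. We write
$A\lesssim B$ for $A\le CB$. Unless more is said, $C$ and $c$ are positive
constants depending only on $n$, $p$, the ADR constant and the parameters of the
statement being proved.

\begin{definition}
A closed set $E\subset\ree$ of positive diameter is \emph{ADR} if
$C^{-1}r^n\le\sigma(\Delta(x,r))\le Cr^n$ for all surface balls. (The upper bound
then holds for all $r>0$, with a larger constant.) An ADR set is \emph{UR} if
there are $\theta,M>0$ such that each surface ball $\Delta(x,r)$ has a subset of
measure at least $\theta r^n$ contained in an $M$-Lipschitz image of a ball of
radius $r$ in $\R^n$. An open set $\Omega$ with boundary $E$ satisfies the
\emph{corkscrew condition} if there is $c_0>0$ such that, for each surface ball
$\Delta(x,r)$, some $X\in\Omega\cap B(x,r)$ has $\delta(X)\ge c_0r$.
\end{definition}

An ADR set carries a dyadic grid \cite{DS1,DS2,Ch}. For each $k\in\mathbb Z$ with
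$2^{-k}<\diam E$ there is a partition $\dd_k$ of $E$ into Borel sets, called
cubes, and $\dd_{k+1}$ refines $\dd_k$. Each $Q\in\dd_k$ has length
$\ell(Q)=2^{-k}$ and a point $x_Q$ such that
\begin{equation}\label{cubes}
\Delta\big(x_Q,\ell(Q)/C_*\big)\subset Q,\qquad\diam Q\le C_*\,\ell(Q).
\end{equation}
Here $C_*\ge2$ depends only on $n$ and the ADR constant. In particular
$\sigma(Q)\approx\ell(Q)^n$. Cubes of different generations are regarded as
distinct. We write $\dd$ for the set of all cubes, and $\dd_{Q_0}$ for the family
made up of $Q_0$ and its descendants.

\begin{definition}\label{d:flat}
A cube $Q$ is \emph{$\Lambda$-flat} if there are a point $z\in Q$ and a
hyperplane $P\ni z$ such that $\delta\le2\ell(Q)$ on
$P\cap B(z,\Lambda\ell(Q))$.
\end{definition}

The condition is one-sided: it does not ask that $E$ be close to $P$.

\begin{theorem}[{David and Semmes \cite[Proposition II.3.18]{DS2}}]\label{t:DS}
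Let $E$ be ADR. For $0<\eps<1$, let $\mathcal N_\eps$ be the set of pairs
$(x,t)\in E\times(0,\diam E)$ for which no union $S$ of hyperplanes satisfies
\begin{equation}\label{baup}
\dist(\cdot,S)\le\eps t\ \text{ on }\Delta(x,t)
\qquad\text{and}\qquad\delta\le\eps t\ \text{ on }S\cap B(x,t).
\end{equation}
Suppose that for each $\eps$ and each surface ball $\Delta(x_0,R)$,
\[
\int_{\Delta(x_0,R)}\int_0^R\mathbf 1_{\mathcal N_\eps}(x,t)\,
\frac{dt}t\,d\sigma(x)\le C_\eps R^n.
\]
Then $E$ is UR, with constants depending only on $n$, the ADR constant and the
$C_\eps$.
\end{theorem}

This is the criterion of bilateral approximation by unions of planes (BAUP). The
case of bounded $E$ reduces to the unbounded one by adjoining a hyperplane at
distance $\diam E$ from $E$.

\section{Estimates for solutions}\label{s3}

\subsection{Standard facts}

We use the following, with $\alpha\in(0,1)$ depending only on $n$, $p$ and the
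ADR constant.

\smallskip
\noindent\textbf{(P1)} If $u\ge0$ is $p$-harmonic in $B(X,2r)$, then Harnack's
inequality $\sup_{B(X,r)}u\le C_H\inf_{B(X,r)}u$ holds \cite[Chapter 6]{HKM}, and
by \cite{To},
\[
r\sup_{B(X,r)}|\nabla u|+r^{1+\alpha}[\nabla u]_{C^\alpha(B(X,r))}
\le C\sup_{B(X,2r)}u .
\]
By Schauder theory \cite{GT}, $u$ is $C^\infty$ where $\nabla u\ne0$.

\smallskip
\noindent\textbf{(P2)} Every $u\in\cS(O)$ is a weak subsolution in
$W^{1,p}_{\rm loc}(O)$. It has a Riesz measure \eqref{riesz}, and it satisfies
Caccioppoli's inequality
$\int\varphi^p|\nabla u|^p\le C\int u^p|\nabla\varphi|^p$ for
$0\le\varphi\in C_0^\infty(O)$. See \cite[Chapters 3, 7 and 21]{HKM}.

\smallskip
\noindent\textbf{(P3)} If $\Delta(x,r)$ is a surface ball of the ADR set $E$ and
$u\in\cS(B(x,r))$, then
\[
u(Y)\le C\,\big(|Y-x|/r\big)^\alpha\sup_{B(x,r)}u,\qquad Y\in B(x,r).
\]
This is the boundary H\"older estimate of \cite[Chapter 6]{HKM}. It requires that
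$E\cap\overline{B(x,s)}$ have $p$-capacity at least $cs^{n+1-p}$ in $B(x,2s)$ for
$s\le r$, which follows from H\"older's inequality and the trace inequality
$\int|\varphi|\,d\sigma\lesssim\int|\nabla\varphi|\,dX$ of \cite{MZ}.

\smallskip
\noindent\textbf{(P4)} Let $p=2$, let $E=\partial\Omega$ be ADR and let
$X\in\Omega$. The Green function $G=G(X,\cdot)$, extended by zero, belongs to
$\cS(\ree\setminus\{X\})$. Its Riesz measure is $\omega^X$, which has mass at
most $1$, and $G(Y)\ge c|X-Y|^{1-n}$ for $|X-Y|\le\delta(X)/2$. See \cite{AG};
every point of $E$ is Wiener regular by the capacity bound just mentioned.

\subsection{Compactness and growth}

\begin{lemma}\label{l:compact}
Let $B$ be a ball. Let $E_j$ be sets that meet $B$, are ADR with a common
constant, and have $\diam E_j\ge1$. Let $u_j\in\cS_{E_j}(B)$ be uniformly
bounded. Then there are a closed set $E_\infty$ and $u\in\cS_{E_\infty}(B)$ such
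that, along a subsequence,
\begin{enumerate}
\item[(i)] $\delta_j:=\dist(\cdot,E_j)\to\delta_\infty:=\dist(\cdot,E_\infty)$
locally uniformly in $\ree$;
\item[(ii)] $u_j\to u$ locally uniformly in $B$, and in
$C^1_{\rm loc}(B\setminus E_\infty)$.
\end{enumerate}
If the Riesz measures satisfy $\mu_j(B)\to0$, then $u$ is $p$-harmonic in all of
$B$.
\end{lemma}

\begin{proof}
Part (i) is the Arzel\`a-Ascoli theorem. By (P1), a subsequence of $u_j$
converges in $C^1_{\rm loc}(B\setminus E_\infty)$ to a $p$-harmonic function $u$.
Set $u=0$ on $E_\infty$. By (P3), $u_j\le C\delta_j^\alpha$ on each compact
subset of $B$, with $C$ independent of $j$. Hence $u$ is continuous and (ii)
holds.

The ADR condition gives $|B\cap\{\delta_j<t\}|\le C_B\,t$ for $t<1$, so
$|B\cap E_\infty|=0$. Thus $|\nabla u_j|^{p-2}\nabla u_j$ converges almost
everywhere in $B$ to $|\nabla u|^{p-2}\nabla u$. By (P2) it is bounded in
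$L^{p/(p-1)}_{\rm loc}(B)$, so it also converges weakly. The last assertion
follows by passing to the limit in \eqref{riesz}.
\end{proof}

\begin{lemma}\label{l:growth}
If $\Delta(x,r)$ is a surface ball and $u\in\cS(B(x,3r))$, then
\[
\frac{\mu(B(x,r/2))}{r^n}\lesssim\Big(\frac1r\sup_{B(x,r)}u\Big)^{p-1}
\lesssim\frac{\mu(B(x,2r))}{r^n}.
\]
\end{lemma}

\begin{proof}
We may take $x=0$ and $r=1$. The first inequality follows from \eqref{riesz},
with $\varphi$ a bump function, and the inequalities of H\"older and Caccioppoli.

For the second, assume $u\not\equiv0$ in $B(0,1)$. Fix $N\ge1$ with
$(9/8)^N>C_H$ and $N(p-1)\ge n+1-p$. Let $Y$ maximize $(2-|X|)^Nu(X)$ over
$|X|\le2$, and put $t=2-|Y|$. Then
\[
\sup_{B(0,1)}u\le t^Nu(Y),\qquad u\le2^Nu(Y)\ \text{ in }B(Y,t/2).
\]
Moreover $\delta(Y)<t/4$. Otherwise $|Y|\ge t/4$, and moving $Y$ a distance $t/8$
towards $0$ would multiply the weight by $(9/8)^N$ and $u$ by at least $1/C_H$,
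contrary to maximality.

So $v(Z)=u(Y+tZ/2)/u(Y)$ lies in $\cS_{E'}(B(0,1))$, where $E'=(2/t)(E-Y)$ meets
$B(0,1/2)$ and has diameter at least $1$. Also $v\le2^N$ and $v(0)=1$. The Riesz
measures of all such functions have mass at least some $c>0$. If not, Lemma
\ref{l:compact} would produce a non-negative $p$-harmonic function in $B(0,1)$
that equals $1$ at the origin and has a zero in $\overline{B(0,1/2)}$, against
Harnack's inequality. Scaling back, and using $t\le2$,
\[
\mu(B(0,2))\gtrsim t^{n+1-p}\,u(Y)^{p-1}\gtrsim\big(t^Nu(Y)\big)^{p-1}
\ge\Big(\sup_{B(0,1)}u\Big)^{p-1}.\qedhere
\]
\end{proof}

\section{Proof of the theorems: preliminary reductions}\label{s4}

\subsection{Theorem \ref{t3} implies Theorems \ref{t1} and \ref{t2}}

Fix a surface ball $\Delta=\Delta(x,r)$. It is enough to find an open set
$O'\supset\{\dist(\cdot,\Delta)<cr\}$ and $u\in\cS(O')$ such that
\begin{equation}\label{norm}
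cr^n\le\mu(\Delta)\le\mu(O')\le r^n,
\end{equation}
and such that either \eqref{nondeg} holds, or $\mu\ll\sigma$ on $\Delta$ with
$\int_\Delta(d\mu/d\sigma)^q\,d\sigma\lesssim r^n$. In the first case \eqref{hyp}
is immediate for small $a$. In the second, H\"older's inequality gives
$\mu(\Delta\setminus A)\lesssim a^{1-1/q}r^n$ when
$\sigma(\Delta\setminus A)\le ar^n$, and again \eqref{hyp} holds for small $a$.

In Theorem \ref{t2}, take $O'=B(x,C_1r)$. Either hypothesis gives
$\mu(O')\lesssim\mu(\Delta)<\infty$. Also $\mu\ne0$, since otherwise $u$ would be
$p$-harmonic in $O'$ with $u(x)=0$, hence trivial. Multiply $u$ by a constant so
that $\mu(O')=r^n$. Then \eqref{norm} holds, and \eqref{rhp}, if it is assumed,
gives the required $L^q$ bound.

In Theorem \ref{t1}, let $X$ be the pole given by $(\star)$ for $\Delta(x,r/2)$,
or by $(\star\star)$ for $\Delta$. In both cases $|X-x|<r/2$ and
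$\delta(X)\ge10h$, where $h=c_0r/20$. Take $O'=\ree\setminus\{X\}$ and
$u=r^nG(X,\cdot)$, so that $\mu=r^n\omega^X$. By (P4) and the hypothesis, all
that remains to be checked is Bourgain's estimate $\omega^X(\Delta)\gtrsim1$
\cite{Bo}, which we recover as follows. Going from $X$ to $x$ along a segment,
let $Y$ be the first point with $\delta(Y)=h$. By (P4) and Harnack's inequality
along this segment, $G(X,Y)\gtrsim r^{1-n}$. Choose $y\in E$ with $|y-Y|=h$. Then
$X\notin B(y,6h)$ and $B(y,4h)\subset B(x,r)$, so Lemma \ref{l:growth} gives
\[
\omega^X(\Delta)\ge\omega^X(B(y,4h))\gtrsim h^{n-1}G(X,Y)\gtrsim1.
\]

\subsection{A big piece with linear growth}

From now on we assume the hypotheses of Theorem \ref{t3}.

\begin{lemma}\label{l:F}
There is $K\ge3/a$, depending only on $n$, $p$, $a$ and the ADR constant, with
the following property. If $\Delta=\Delta(x_0,R)$ is a surface ball and $u$ is
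the function associated with it, then there is a Borel set $F\subset\Delta$ with
$\sigma(F)\ge R^n/K$ and
\begin{equation}\label{linear}
\frac rK\le\sup_{B(x,r)}u\le Kr,\qquad x\in F,\quad0<r\le R_1:=\frac RK.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\mu$ by zero outside $O$. For $m>1$ define the Borel sets
\begin{align*}
\Sigma^+&=\{x\in\Delta:\ \mu(B(x,r))>mr^n\text{ for some }r>0\},\\
\Sigma^-&=\{x\in\Delta:\ \mu(B(x,r))<r^n/m\text{ for some }0<r\le R\}.
\end{align*}
Since $\mu(O)\le R^n$, the $5r$-covering lemma gives
$\sigma(\Sigma^+)\lesssim R^n/m$. The same lemma covers $\Sigma^-$ by balls
$B(x_i,r_i)$ as in its definition, with the balls $B(x_i,r_i/5)$ disjoint. Hence
\[
\mu(\Sigma^-)\le\frac1m\sum_ir_i^n\lesssim\frac{\sigma(2\Delta)}m
\lesssim\frac{R^n}m.
\]
Fix $m$ so large that $\sigma(\Sigma^+)\le aR^n$ and $\mu(\Sigma^-)\le aR^n/2$,
and let $F=\Delta\setminus(\Sigma^+\cup\Sigma^-)$. By \eqref{hyp} with
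$A=\Delta\setminus\Sigma^+$, we have $\mu(F)\ge aR^n/2$. As
$\mu(B(x,r))\le mr^n$ for all $x\in F$ and $r>0$, the definition of Hausdorff
measure gives $\mu(F)\lesssim m\,\sigma(F)$. Thus $\sigma(F)\gtrsim R^n$.
Finally, $\mu(B(x,r))\approx r^n$ for $x\in F$ and $r\le R$, and
$B(x,3r)\subset O$ if $r\le aR/3$. So \eqref{linear} follows from Lemma
\ref{l:growth}.
\end{proof}

\section{Proof of Theorem \ref{t3} and Corollary \ref{c1}}\label{s5}

Fix $K$ as in Lemma \ref{l:F} and put $\lambda=1/(2K)$. For a non-negative
$p$-harmonic function $u$, set
\[
w=\big(|\nabla u|^2-\lambda^2\big)_+,\qquad\cE[u]=u\,w\,|\nabla^2u|^2,
\]
with $\cE[u]=0$ where $w=0$. By (P1), $u$ is smooth wherever the Hessian is
needed. The theorem rests on two lemmas.

\begin{lemma}\label{l:energy}
Let $u$, $F$, $R$ and $R_1$ be as in Lemma \ref{l:F}, and write
$d_F=\dist(\cdot,F)$. For $0<\kappa\le1/8$,
\[
\int_{W_\kappa}\cE[u]\,dX\le C_\kappa R^n,\qquad\text{where }
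W_\kappa=\{X:\ 2\kappa\,d_F(X)<\delta(X),\ d_F(X)<R_1/4\}.
\]
\end{lemma}

\begin{lemma}\label{l:flat}
For each $\Lambda\ge1$ there is $\tau\in(0,1)$, depending only on $\Lambda$, $K$,
$n$, $p$ and the ADR constant, for which the following holds. Let $E$ be ADR,
with $0\in E$ and $\diam E\ge1$, and let $B=B(0,2\Lambda)$. If $u\in\cS_E(B)$
satisfies
\[
\sup_Bu\le2K\Lambda,\qquad\sup_{B(0,1)}u\ge\frac1K,\qquad
\int_{B\cap\{\delta>\tau\}}\cE[u]\,dX\le\tau,
\]
then there is a hyperplane $P\ni0$ such that $\delta\le2$ on
$P\cap B(0,\Lambda)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t3}, given the lemmas]
By Proposition \ref{p:geom}, it suffices to prove \eqref{pack}. Fix $\Lambda\ge1$
and $Q_0\in\dd$. Apply Lemma \ref{l:F} to $\Delta(x_{Q_0},R)\subset Q_0$, with
$R=\ell(Q_0)/C_*$. Then $\sigma(F)\ge\theta\,\sigma(Q_0)$ for a uniform
$\theta\in(0,1)$. We claim that
\begin{equation}\label{packF}
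\sum_{Q\in\cB_\Lambda\cap\dd_{Q_0},\ Q\cap F\ne\emptyset}\sigma(Q)
\le C_\Lambda\,\sigma(Q_0).
\end{equation}
The cubes with $\ell(Q)>R_1/(8\Lambda)$ belong to boundedly many generations, so
we may ignore them. Let $Q$ be one of the remaining cubes in the sum, and take
$z\in Q\cap F$ and $r=\ell(Q)$. By \eqref{linear}, the function $u(z+rZ)/r$
satisfies the first two hypotheses of Lemma \ref{l:flat} for the set $(E-z)/r$.
Since $Q$ is not $\Lambda$-flat, the third must fail. After a change of
variables, this says that
\[
\int_{V_Q}\cE[u]\,dX>\tau\,\ell(Q)^n,\qquad\text{where }
V_Q=B\big(z,2\Lambda\ell(Q)\big)\cap\{\delta>\tau\ell(Q)\}.
\]
On $V_Q$ we have $\tau\ell(Q)<\delta\le d_F<2\Lambda\ell(Q)\le R_1/4$. Hence
$V_Q\subset W_\kappa$ for $\kappa=\tau/(8\Lambda)$. Moreover, if $X\in V_Q$, then
$\ell(Q)\approx\delta(X)$ and $\dist(X,Q)\lesssim\ell(Q)$, with constants
depending on $\Lambda$. So the sets $V_Q$ have bounded overlap, and \eqref{packF}
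follows from Lemma \ref{l:energy}.

We finish with the standard argument of John-Nirenberg type. Let
$\cB'\subset\cB_\Lambda$ be finite, and let
\[
M=\sup_{Q_0\in\dd}\ \frac1{\sigma(Q_0)}\sum_{Q\in\cB'\cap\dd_{Q_0}}\sigma(Q)
<\infty.
\]
A cube of $\dd_{Q_0}$ that misses $F$ descends from a maximal such cube. These
maximal cubes are disjoint subsets of $Q_0\setminus F$, so their total measure is
at most $(1-\theta)\sigma(Q_0)$. With \eqref{packF}, this gives
$M\le C_\Lambda+(1-\theta)M$. Thus $M\le C_\Lambda/\theta$ for every $\cB'$,
which proves \eqref{pack}.
\end{proof}

\subsection{Proof of Lemma \ref{l:energy}}

In this proof constants may depend on $\kappa$. Note that $\delta\le d_F$. By
\eqref{linear}, $u\le Kd_F$ on the set $\{d_F<R_1\}$, which is contained in $O$.

\smallskip
\noindent\emph{The cutoff.} Let $0<s<R_1/4$, and define
\[
\rho=d_F+s,\qquad\phi(t)=\min\{1,(t-1)_+\},\qquad
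\psi=\phi\Big(\frac{\delta}{\kappa\rho}\Big)\,\phi\Big(\frac{R_1}{2\rho}\Big).
\]
The function $\psi$ is Lipschitz, with $|\nabla\psi|\lesssim1/\rho$. It is
supported in $\{\kappa\rho\le\delta,\ \rho\le R_1/2\}$, a compact subset of
$O\setminus E$, and $\psi\to1$ on $W_\kappa$ as $s\to0$. If $X\in\supp\psi$, then
$u\le2K\rho(X)$ in $B(X,\delta(X))$. So, by (P1),
\begin{equation}\label{bounds}
|\nabla u|\lesssim1\quad\text{and}\quad u\,|\nabla\psi|\lesssim1
\qquad\text{on }\supp\psi.
\end{equation}
We claim that, uniformly in $s$,
\begin{equation}\label{cutoff}
\int|\nabla\psi|\,dX\lesssim R^n.
\end{equation}
Indeed, $\nabla\psi=0$ almost everywhere outside the two sets
$\{R_1/4\le\rho\le R_1/2\}$ and $T=\{4\delta\le\rho\le R_1\}$. The first lies in
$B(x_0,2R)$ and contributes $O(R^n)$. If $X\in T$, then $E\cap B(X,\rho(X)/2)$
has measure at least $c\rho(X)^n$. Each of its points $y$ lies in $3\Delta$ and
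satisfies $\rho(y)\approx\rho(X)$ and $|X-y|<\rho(y)$, because $\rho$ is
$1$-Lipschitz. By Fubini's theorem,
\[
\int_T\frac{dX}{\rho(X)}
\lesssim\int_T\frac{\sigma\big(B(X,\rho(X)/2)\big)}{\rho(X)^{n+1}}\,dX
\lesssim\int_{3\Delta}\frac{|B(y,\rho(y))|}{\rho(y)^{n+1}}\,d\sigma(y)
\lesssim R^n.
\]
This proves \eqref{cutoff}.

\smallskip
\noindent\emph{Integration by parts.} On the open set
$D=\{X\in O\setminus E:\nabla u(X)\ne0\}$, let $L=\dv(\bb\nabla\,\cdot\,)$, where
\[
\bb=|\nabla u|^{p-2}\Big(I+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).
\]
This matrix is symmetric, with eigenvalues $|\nabla u|^{p-2}$ and
$(p-1)|\nabla u|^{p-2}$. Since $\bb\nabla u=(p-1)|\nabla u|^{p-2}\nabla u$, we
have $Lu=0$. Differentiating the $p$-Laplace equation gives $L(\partial_ku)=0$,
and hence
\[
L\big(|\nabla u|^2\big)=2\sum_k\bb\nabla\partial_ku\cdot\nabla\partial_ku.
\]
The function $w\psi$ is Lipschitz with compact support in $D$. On that support
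$\lambda\le|\nabla u|\lesssim1$. So $\bb$ is bounded and uniformly elliptic
there, and $L(|\nabla u|^2)\gtrsim|\nabla^2u|^2$. Testing against $uw\psi^2$, we
obtain
\begin{align*}
c\int\psi^2\,\cE[u]
&\le\int uw\psi^2\,L\big(|\nabla u|^2\big)
=-\int\bb\nabla w\cdot\nabla(uw\psi^2)\\
&=-\int u\,\bb\nabla w\cdot\big(\psi^2\nabla w+2w\psi\nabla\psi\big)
-\int\psi^2w\,\bb\nabla w\cdot\nabla u\\
&\le\int uw^2\,\bb\nabla\psi\cdot\nabla\psi
+\int\psi w^2\,\bb\nabla u\cdot\nabla\psi.
\end{align*}
In the last step we dropped the term
$-\int u\,\bb\nabla(w\psi)\cdot\nabla(w\psi)\le0$ from the first integral, and
used $\int\bb\nabla u\cdot\nabla(w^2\psi^2)=0$ in the second. By \eqref{bounds}
and \eqref{cutoff}, the last line is at most $C\int|\nabla\psi|\lesssim R^n$. Now
let $s\to0$ and apply Fatou's lemma.\qed

\subsection{Proof of Lemma \ref{l:flat}}

Suppose that there are counterexamples $E_j,u_j$ with $\tau=\tau_j\to0$. Let
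$E_\infty$ and $u$ be limits as in Lemma \ref{l:compact}. The function $u$ is
$C^1$ on $\{u>0\}$, because this set misses $E_\infty$. Also $u(0)=0$, and
$u(Z)\ge1/K$ for some $Z$ with $|Z|\le1$. Follow the segment from $Z$ towards $0$
until the first zero of $u$. The mean value theorem gives a point $Y$ with
\[
|Y|\le1,\qquad u(Y)>0,\qquad|\nabla u(Y)|\ge1/K>\lambda.
\]

Let $X\in B$ be any point with $u(X)>0$ and $|\nabla u(X)|>\lambda$. On a small
ball $B'$ centered at $X$, the functions $u_j$, $\delta_j$ and
$|\nabla u_j|^2-\lambda^2$ have a positive lower bound that is independent of
$j$, for large $j$. Hence $\int_{B'}|\nabla^2u_j|^2\to0$. By Poincar\'e's
inequality, $\nabla u$ is constant on $B'$.

Let $U$ be the component of $\{X\in B:u(X)>0\}$ that contains $Y$. We have just
seen that the set where $\nabla u=\nabla u(Y)$ is open in $U$, and it is also
closed in $U$. So $u$ agrees on $U$ with a non-constant affine function $f$. On
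$B\cap\partial U$ we have $f=u=0$. Thus $U$ is open and closed in the convex set
$B\cap\{f>0\}$, and therefore
\[
U=B\cap\{f>0\}.
\]

Let $P_0=\{f=0\}$. At each point of $P_0\cap B$, the function $u$ vanishes
without vanishing identically nearby. By Harnack's inequality it is not
$p$-harmonic near such a point, so $P_0\cap B\subset E_\infty$. Since $Y\in U$
and $0\notin U$, we have $\dist(0,P_0)\le1$. Let $P$ be the hyperplane through
$0$ parallel to $P_0$. Then $\delta_\infty\le1$ on $P\cap B(0,\Lambda)$. Hence
$\delta_j\le2$ there for large $j$, a contradiction.\qed

\subsection{Proof of Corollary \ref{c1}}

Let $\Delta=\Delta(x,r)$ be a surface ball, and choose $X\in\Omega\cap B(x,r)$
with $\delta(X)\ge c_0r$. Cover $2\Delta$ by boundedly many surface balls
$\Delta_i=\Delta(y_i,c_0r/4)$. Since $X\notin B(y_i,c_0r)$, the hypothesis
applies to $2\Delta_i$, with pole $X$ and $\Delta'=\Delta_i$. As
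$\omega^X(E)\le1$, it gives
$\int_{\Delta_i}(d\omega^X/d\sigma)^q\,d\sigma\lesssim r^{n(1-q)}$. Summing over
$i$ yields $(\star)$, and Theorem \ref{t1} applies.\qed

\section{Proof of Proposition \ref{p:geom}}\label{s6}

We verify the hypothesis of Theorem \ref{t:DS}. Fix $0<\eps<1$ and set
$\Lambda=6C_*/\eps$. Given $(x,t)\in E\times(0,\diam E)$, choose $\ell=2^{-k}$
with
\[
C_*\ell/\eps\le t<2C_*\ell/\eps.
\]
Suppose that every $Q\in\dd_k$ that meets $B(x,t)$ is $\Lambda$-flat, with point
$z_Q$ and hyperplane $P_Q$. Let $S$ be the union of these hyperplanes. Each point
of $\Delta(x,t)$ lies in one of the cubes, so it is within $C_*\ell\le\eps t$ of
$S$. If $Z\in P_Q\cap B(x,t)$, then $|Z-z_Q|<3t<\Lambda\ell$, so
$\delta(Z)\le2\ell\le\eps t$. Thus \eqref{baup} holds.

It follows that $\mathcal N_\eps$ is covered by the sets
\[
T_Q=\big\{(x,t):\ x\in E,\ \dist(x,Q)<t,\
C_*\ell(Q)/\eps\le t<2C_*\ell(Q)/\eps\big\},\qquad Q\in\cB_\Lambda.
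\]
The $d\sigma\,dt/t$ measure of $T_Q$ is at most $C_\eps\,\sigma(Q)$. If $T_Q$
meets $\Delta(x_0,R)\times(0,R)$, then $Q$ meets $B(x_0,2R)$ and $\ell(Q)<R/2$.
All such $Q$ descend from boundedly many cubes of length comparable to $R$. By
\eqref{pack}, the sum of $\sigma(Q)$ over those in $\cB_\Lambda$ is at most
$C_\eps R^n$. Theorem \ref{t:DS} now shows that $E$ is UR.\qed

\begin{remark}
After enlarging $C_*$, the same proof works with any fixed constant in place of
$2$ in Definition \ref{d:flat}. It therefore also shows that the weak half-space
approximation property implies uniform rectifiability
\cite[Proposition 1.17]{HLMN}. One translates the hyperplane in that property so
that it meets the cube, and does not use the half-space at all.
\end{remark}

\end{document}
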